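\documentclass[12pt]{article}
\usepackage{mathpazo}
\usepackage{latexsym}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textbf{Proof:}}{$\Box$\medskip}

\begin{document}
\title{A short proof that doubling measures control the doubling metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Flesch, Predtetchinski and Suomala defined two distances between open subsets of a metric space: the doubling metric $d$, which counts rounds of doubling the radii of balls, and a pseudometric $m$, which compares the sets in every doubling measure. Their main theorem says that $d\le 24m+8$ on finite unions of open balls, provided the space carries a doubling measure. We give a short and self-contained proof of the stronger bound $d\le 2m+1$. Their recursive construction of sets, partitions and measures is replaced by one explicit weight. Both constants in the new bound are best possible.
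\end{abstract}

\section{Introduction}
A doubling measure gives comparable mass to a ball and to the concentric ball of twice the radius. One may ask which other pairs of sets are forced to have comparable mass, and whether the reason is always that each set can be covered by repeatedly doubling balls, starting from the other.

Flesch, Predtetchinski and Suomala \cite{FPS} made this question precise by means of two distances. The doubling distance $d(U,V)$ is the number of rounds of doubling needed to pass between the open sets $U$ and $V$. The distance $m(U,V)$ is the least exponent $t\ge0$ such that
\[C^{-t}\mu(U)\le\mu(V)\le C^{t}\mu(U)\]
for every $C\ge 1$ and every $C$-doubling measure $\mu$. A covering argument gives $m\le 3d$ \cite[Corollary 2.9]{FPS}, and no reverse estimate holds for arbitrary bounded open sets \cite[Example 3.1]{FPS}. The main result of that paper \cite[Theorem 3.2]{FPS} is the reverse estimate
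\begin{equation}\label{eq:old}
d(U,V)\le 4[6m(U,V)+2]
\end{equation}
for finite unions of open balls, in any metric space that carries a doubling measure.

The proof in \cite{FPS}, the only earlier one known to us, has two recursive stages. First, the sets produced by successive doublings are replaced by finite unions of balls, equipped with compatible finite partitions. Next, a doubling measure is modified once for each of these sets, with correction factors that preserve the mass of every cell of the corresponding partition.

In this note we prove that $d(U,V)\le 2m(U,V)+1$ under the same hypotheses (Theorem \ref{thm:main}), without either stage. We take any doubling measure $\lambda$ and put
\[d\mu_\theta=\theta^{h}\,d\lambda\,,\qquad\theta\ge1,\]
where $h(x)$ is the number of doublings that $U$ needs in order to cover a ball of fixed radius around $x$, truncated at a suitable level. Using a ball around $x$, instead of the point $x$, ensures that large values of $h$ are taken on whole balls of a definite size. It follows that the doubling constant of $\mu_\theta$ is at most a constant multiple of $\theta^2$, and the theorem is obtained by letting $\theta\to\infty$.

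The overall plan comes from \cite{FPS}: reweight a given measure, bound the doubling constant by a power of a parameter, and pass to the limit so that all other constants disappear. The use of exponentials of slowly oscillating functions as weights is classical in the theory of BMO. Functions of small BMO norm that separate two given sets were constructed by Garnett and Jones \cite{GJ} and Uchiyama \cite{U}, and in metric spaces by Kinnunen, Korte, Marola and Shanmugalingam \cite{KKMS}. Our function $h$ plays a similar role, although it is much more elementary. The proofs below use no result from any of these papers.

Section \ref{sec:def} recalls the definitions, and Section \ref{sec:main} contains the theorem and its proof. In Section \ref{sec:remarks} we show that the constants are optimal and extend the estimate to general bounded open sets.

\section{The two distances}\label{sec:def}
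\subsection{The doubling metric}
We use the notation of \cite{FPS}. Let $(X,\delta)$ be a metric space, let $\N=\{0,1,2,\dots\}$, and write $O(x,r)=\{y\in X:\delta(x,y)<r\}$ for $x\in X$ and $r>0$. The \emph{predecessor} of an open set $U$ is
\[U_*=\bigcup\{O(x,2r):O(x,r)\subseteq U\}\,.\]
This set is open, contains $U$, and increases with $U$. Put $U_*^0=U$ and $U_*^{k+1}=(U_*^k)_*$. For $V\subseteq X$, the \emph{directed distance} from $U$ to $V$ is
\[d_\rightarrow(U,V)=\inf\{k\in\N:V\subseteq U_*^k\}\,,\]
with $\inf\emptyset=\infty$. If $V$ is also open, we set $d(U,V)=\max\{d_\rightarrow(U,V),d_\rightarrow(V,U)\}$.

\subsection{The distance given by doubling measures}
Let $1\le C<\infty$. A Borel measure $\mu$ on $X$ is \emph{$C$-doubling} if
\[0<\mu(O(x,2r))\le C\mu(O(x,r))<\infty\qquad\text{for all }x\in X,\ r>0.\]
By monotone limits in $r$, closed balls give the same notion with the same constant. We write $\mathcal D_C(X)$ for the set of these measures. For open sets $U$ and $V$, let $m_\rightarrow(U,V)$ be the infimum of the numbers $t\ge0$ such that
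\begin{equation}\label{eq:adm}
\mu(V)\le C^t\mu(U)\qquad\text{for all }1\le C<\infty\text{ and all }\mu\in\mathcal D_C(X),
\end{equation}
and let $m(U,V)=\max\{m_\rightarrow(U,V),m_\rightarrow(V,U)\}$.

\section{How large can the doubling distance be?}\label{sec:main}
\subsection{Statement of the main result}
As in \cite{FPS}, a \emph{simple open set} is a non-empty finite union of open balls.

\begin{thm}\label{thm:main}
Suppose that the metric space $X$ carries a doubling measure. Then all simple open sets $U,V\subseteq X$ satisfy
\[d(U,V)\le 2m(U,V)+1\,.\]
In particular, they satisfy \eqref{eq:old}.
\end{thm}

\begin{rem}\rm
\emph{(a)} We prove the directed estimate
\begin{equation}\label{eq:directed}
d_\rightarrow(U,V)\le 2m_\rightarrow(U,V)+1
\end{equation}
for a simple open set $U$ and an arbitrary open set $V$. The theorem follows by applying it in both directions.\medskip

\noindent\emph{(b)} Equality can occur in the theorem for every value of $m(U,V)$ in $\N$; see Example \ref{exl:sharp}.
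\end{rem}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proof}
Write $U$ as a finite union of open balls, and let $\rho>0$ be the smallest of their radii. Let $V$ be open. To obtain \eqref{eq:directed}, it suffices to show that $n\le 2m_\rightarrow(U,V)+1$ for every integer $n$ with $1\le n\le d_\rightarrow(U,V)$. Fix such an $n$ and a point $v\in V\setminus U_*^{n-1}$.

In the first part of the proof we define the function $h$ and check three of its properties. In the second part we estimate the measures with density $\theta^h$.\bigskip

\noindent\textsc{Part I: Defining a function.} For $x\in X$ let
\[h(x)=\min\{n,\ d_\rightarrow(U,O(x,\rho))\}\,.\]
For $k\in\{1,\dots,n\}$, we have $h(x)\ge k$ exactly when $O(x,\rho)$ contains a point outside $U_*^{k-1}$. That is,
\begin{equation}\label{eq:level}
\{h\ge k\}=\bigcup\{O(y,\rho):y\in X\setminus U_*^{k-1}\}\,.
\end{equation}
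In particular, $h$ is a Borel function. It has the following properties.
\begin{itemize}
\item[(H1)] $h\le 1$ on $U$, and $h=n$ on $O(v,\rho)$.
\item[(H2)] There is an $R\ge\rho$ such that $h=n$ outside $O(v,R)$.
\item[(H3)] Let $x\in X$ and $r>0$, and let $k$ be the maximum of $h$ on $O(x,2r)$. Then $O(x,r)$ contains an open ball of radius $\frac14\min\{r,\rho\}$ on which $h\ge k-2$.
\end{itemize}

For (H1), note that each $x\in U$ lies in a ball $O(z,s)\subseteq U$ with $s\ge\rho$. Hence $O(x,\rho)\subseteq O(z,2s)\subseteq U_*$. The second assertion follows from \eqref{eq:level} with $y=v$.

For (H2), consider an open set $W\subseteq O(v,s)$ with $v\notin W$. Every ball $O(x,r)\subseteq W$ has $r\le\delta(x,v)<s$, so $W_*\subseteq O(v,3s)$. As $U$ is bounded and none of the sets $U_*^0,\dots,U_*^{n-1}$ contains $v$, all these sets are bounded. Choose $R\ge\rho$ with $U_*^{n-1}\subseteq O(v,R)$ and apply \eqref{eq:level}.

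For (H3), we may assume that $k\ge3$, since $h\ge0$. Let $b=\max\{r,\rho\}$ and take $z\in O(x,2r)$ with $h(z)=k$. The ball $O(z,\rho)$ is not contained in $U_*^{k-1}$, and so neither is the ball $O(x,3b)\supseteq O(z,\rho)$. Two doublings turn $O(x,\frac34b)$ into $O(x,3b)$. Hence there is a point
\[y\in O(x,\tfrac34b)\setminus U_*^{k-3}\,,\]
and $h\ge k-2$ on $O(y,\rho)$ by \eqref{eq:level}. The intersection $O(x,r)\cap O(y,\rho)$ contains $O(y,\rho/4)$ if $r\ge\rho$, and it contains $O(x,r/4)$ if $r<\rho$. This proves (H3).\bigskip

\noindent\textsc{Part II: Estimating the measures.} Fix a doubling measure $\lambda\in\mathcal D_C(X)$. For $\theta\ge1$ and Borel sets $E$, let
\[\mu_\theta(E)=\int_E\theta^{h}\,d\lambda\,.\]
Since $0\le h\le n$, every ball has positive and finite $\mu_\theta$-measure. We show that $\mu_\theta$ is $K\theta^2$-doubling, with $K$ independent of $\theta$.

Choose $j\in\N$ with $2^j\ge32R/\rho$, and put $L=C^j$. Then
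\begin{equation}\label{eq:compare}
\lambda(O(x,r))\le L\,\lambda(O(z,s))\qquad\text{whenever }z\in O(x,r)\text{ and }r/s\le16R/\rho,
\end{equation}
because in that case $O(x,r)\subseteq O(z,2r)\subseteq O(z,2^js)$.

Take $x\in X$ and $r>0$. Let $k$ be the maximum of $h$ on $O(x,2r)$, and let $G=O(x,r)\cap\{h\ge k-2\}$. We claim that
\begin{equation}\label{eq:good}
\lambda(O(x,r))\le(L+1)\lambda(G)\,.
\end{equation}
There are three cases.
\begin{itemize}
\item $r\le4R$. By (H3), $G$ contains a ball of radius $s=\frac14\min\{r,\rho\}$. As $r/s\le16R/\rho$, the claim follows from \eqref{eq:compare}.
\item $r>4R$, and $O(x,r/2)$ is disjoint from $O(v,R)$. By (H2), $G$ contains $O(x,r/2)$, and \eqref{eq:compare} applies again.
\item $r>4R$, and $O(x,r/2)$ meets $O(v,R)$. Then $O(v,R)\subseteq O(x,r)$, so $O(v,\rho)\subseteq G$ by (H1). Using (H2) and \eqref{eq:compare}, we get
\[\lambda(O(x,r)\setminus G)\le\lambda(O(v,R))\le L\,\lambda(O(v,\rho))\le L\,\lambda(G)\,.\]
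\end{itemize}
This proves \eqref{eq:good}. With $K=C(L+1)$ it follows that
\[\mu_\theta(O(x,2r))\le\theta^k\lambda(O(x,2r))\le K\theta^k\lambda(G)\le K\theta^2\mu_\theta(O(x,r))\,.\]
Thus $\mu_\theta$ is $K\theta^2$-doubling.

Finally, let $t\ge0$ satisfy \eqref{eq:adm}. By (H1), for every $\theta\ge1$,
\[\theta^n\lambda(V\cap O(v,\rho))\le\mu_\theta(V)\le(K\theta^2)^t\mu_\theta(U)\le K^t\theta^{2t+1}\lambda(U)\,.\]
Here $\lambda(V\cap O(v,\rho))>0$ because the set is open and contains $v$, and $\lambda(U)<\infty$ because $U$ is bounded. Letting $\theta\to\infty$ gives $n\le2t+1$. Taking the infimum over $t$ completes the proof. $\Box$

\section{Further remarks}\label{sec:remarks}
We end with two supplements: an example showing that the theorem is sharp, and a version for open sets that need not be simple.

\subsection{Optimality of the constants}
The following example shows that neither the factor $2$ nor the additive term $1$ can be lowered, even for concentric balls in a closed subset of the line.

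\begin{exl}\label{exl:sharp}\rm
Give the set
\[X=\{0\}\cup\bigcup_{j\in\Z}[4^j,2\cdot4^j]\]
the metric inherited from $\R$. The restriction of Lebesgue measure to $X$ is doubling, since the measure of $O(x,r)$ lies between $r/8$ and $2r$. Indeed, if $r\le2x$, then $x$ lies in a component of $X$ of length at least $r/4$. If $r>2x$, then $O(x,r)$ contains the component $[4^j,2\cdot4^j]$ with $r/8\le4^j<r/2$.

Let $A_i=O(0,2^i)$. A ball $O(x,r)\subseteq A_i$ omits the point $2^i\in X$, so $x+r\le2^i$ and $x+2r\le2^{i+1}$. Hence $(A_i)_*=A_{i+1}$, which is strictly larger than $A_i$. For $k\in\N$, the balls $U=A_1$ and $V=A_{2k+2}$ therefore satisfy $d(U,V)=2k+1$.

Now let $\mu\in\mathcal D_C(X)$. The set $A_{2j+2}\setminus A_{2j+1}$ consists of the single point $p=2\cdot4^j$. This point has measure zero, because
\[\mu(\{p\})\le\mu(O(p-\epsilon,2\epsilon))\le C\mu\big((p-2\epsilon,p)\big)\longrightarrow0\qquad\text{as }\epsilon\downarrow0.\]
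Thus $\mu(A_{2j+2})=\mu(A_{2j+1})\le C\mu(A_{2j})$ for all $j$, and so
\[\mu(U)\le\mu(V)\le C^k\mu(A_2)=C^k\mu(U)\,.\]
This gives $m(U,V)\le k$. By Theorem \ref{thm:main}, we conclude that $m(U,V)=k$ and $d(U,V)=2m(U,V)+1$.
\end{exl}

\subsection{General bounded open sets}
For a non-empty bounded open set $U$, let $C_U$ be the least doubling distance between $U$ and a simple open set. It is finite, as $U$ contains a ball and lies in a concentric one. The bound $d(U,V)\le24m(U,V)+73C_U+73C_V+8$ is proved in \cite[Corollary 3.4]{FPS}. Our argument improves this as well.

\begin{cor}
Suppose that $X$ carries a doubling measure. Then all non-empty bounded open sets $U,V\subseteq X$ satisfy
\[d(U,V)\le2m(U,V)+2\max\{C_U,C_V\}+1\,.\]
\end{cor}

\begin{proof}
Say that an open set $W$ has \emph{margin} $\rho$ if $O(y,\rho)\subseteq W_*$ for all $y\in W$. In that case $W_*$ also has margin $\rho$. To see this, take $y\in W_*$ and a ball $O(x,r)\subseteq W$ with $y\in O(x,2r)$. For $s=\max\{2r,\rho\}$ we have $O(x,s)\subseteq W_*$, and hence $O(y,\rho)\subseteq O(x,2s)\subseteq W_*^2$.

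Let $c=C_U$, and let $S$ be a simple open set with $d(U,S)=c$. As in the proof of (H1), $S$ has some margin $\rho>0$, and therefore so does $S_*^c\supseteq U$. Consequently,
\[O(x,\rho)\subseteq S_*^{c+1}\subseteq U_*^{2c+1}\qquad\text{for all }x\in U.\]
Repeat the argument of Section \ref{sec:proof} with this $\rho$. Apart from the boundedness of $U$, its simplicity was used there only for the inequality $h\le1$ on $U$, which now becomes $h\le2c+1$. The exponent $2t+1$ in the last step becomes $2t+2c+1$, and we obtain $d_\rightarrow(U,V)\le2m_\rightarrow(U,V)+2C_U+1$. Exchanging $U$ and $V$ gives the result.
\end{proof}

\end{document}
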